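\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\title[Every proper permutation group in a maximal subgroup]{A model in which every proper subgroup of $\operatorname{Sym}(\omega)$ lies in a maximal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\begin{abstract}
We show that in the Miller model every proper subgroup of the symmetric group on a countably infinite set is contained in a maximal subgroup. Baumgartner, Shelah and Thomas proved that this fails under the continuum hypothesis. So, for countable sets, the question of Peter M. Neumann which prompted their work is independent of ZFC.
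\end{abstract}

\maketitle

\begin{section}{Introduction}

Let $\Sym(\Omega)$ denote the symmetric group on a countably infinite set $\Omega$, which we identify with $\omega$. A subgroup is \emph{maximal} if it is maximal under inclusion among the proper subgroups. If $G$ is a proper subgroup and $\Sym(\Omega)$ is \emph{finitely generated over $G$}, meaning that $\Sym(\Omega) = \langle G \cup F\rangle$ for some finite $F$, then Zorn's Lemma provides a maximal subgroup containing $G$. Peter M. Neumann asked whether every proper subgroup of an infinite symmetric group lies in a maximal subgroup (see \cite{BST}).

One case is easy and well known (compare \cite{MN, MP}). A \emph{moiety} is an infinite subset of $\Omega$ with infinite complement, and for $A \subseteq \Omega$ we regard $\Sym(A)$ as the group of permutations fixing each point outside $A$. By a lemma of Dixon, Neumann and Thomas \cite{DNT},
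$$\Sym(\Omega) = \langle \Sym(A) \cup \Sym(A') \rangle \quad \text{if } A \cup A' = \Omega \text{ and } A \cap A' \text{ is infinite}. \eqno{(\dagger)}$$
Suppose that $G$ preserves a proper ideal of subsets of $\Omega$ which contains a moiety $A$. The stabilizer of the ideal is a proper subgroup containing $G$ and $\Sym(A)$. By $(\dagger)$ it generates $\Sym(\Omega)$ together with one more permutation, so $G$ lies in a maximal subgroup. The groups to which this argument does not apply are the following.

\begin{definition}
A subgroup $G \leq \Sym(\Omega)$ is \emph{sweeping} if for every infinite $A \subseteq \Omega$ there are $g_0, \ldots, g_n \in G$ such that $g_0[A] \cup \cdots \cup g_n[A]$ is cofinite.
\end{definition}

The \emph{Miller model} is obtained from a model of ZFC and the continuum hypothesis by iterating Miller's rational perfect set forcing \cite{Miller} $\omega_2$ times with countable support. In it the sweeping groups can be handled as well.

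\begin{theorem}\label{main} (In the Miller model) The group $\Sym(\Omega)$ is finitely generated over each of its sweeping subgroups. Consequently every proper subgroup of $\Sym(\Omega)$ is contained in a maximal subgroup.
\end{theorem}

Macpherson and Praeger \cite{MP} proved in ZFC that a subgroup of $\Sym(\Omega)$ which is not highly transitive lies in a maximal subgroup. In the other direction, Baumgartner, Shelah and Thomas \cite{BST} constructed a proper subgroup which lies in no maximal subgroup. They used a hypothesis which follows from the continuum hypothesis, and left open whether such a subgroup can be produced in ZFC. Theorem \ref{main} shows that it cannot, so Neumann's question for a countable set is independent of ZFC (Corollary \ref{independent}). We make no claim about uncountable sets.

Part of our argument resembles an idea of Corson and Shelah \cite{CS}, who used Martin's Axiom for $\sigma$-centered orders to build a proper subgroup acting transitively on the copies of each sufficiently flexible structure. They follow the \emph{itinerary} of a point through a group word. When a partial map has infinitely many admissible values at a point, one may take a value about which nothing has been decided, and thereby control the rest of the itinerary. They use this freedom to stop itineraries from closing up. We use a similar freedom to lead them to a prescribed destination, with the infinitely many values supplied by the splitting nodes of a Miller tree. Given a sweeping group $G$ and a map $z$, we find $e \in G$ and ground model permutations $\iota, \psi$ such that many points $x$ have the itinerary
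$$x \overset{\iota}{\longmapsto} \iota x \overset{e}{\longmapsto} e\iota x \overset{\psi}{\longmapsto} e \iota z x \overset{e^{-1}}{\longmapsto} \iota z x \overset{\iota^{-1}}{\longmapsto} zx.$$
For this, $\psi$ must be able to read pieces of both $z$ and $e$ from the single number $e\iota x$. For $z$ we use coding by initial segments, a device which also underlies the construction of Horowitz and Shelah \cite{HS}. The difficulty is with $e$, since we have no control over the stage of the iteration at which it appears.

Section \ref{tamesection} contains the forcing argument which deals with $e$. The theorem and its consequences are proved in Section \ref{proofsection}.

\end{section}

\begin{section}{Tame injections}\label{tamesection}

Each natural number is identified with the set of its predecessors, and $A \subseteq^* B$ means that $A \setminus B$ is finite. Unless a domain is specified, an \emph{injection} is an injective function from $\omega$ to $\omega$. Let $\mathcal{F}$ be the countable set of finite partial injections from $\omega$ to $\omega$.

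In this section $u$ is a base for a P-point. That is, the supersets of members of $u$ form a nonprincipal ultrafilter on $\omega$, and for any $B_0, B_1, \ldots \in u$ there is $B \in u$ with $B \subseteq^* B_k$ for all $k$. The letter $N$ denotes a countable elementary submodel of $H(\theta)$ with $u \in N$, where $\theta$ is a sufficiently large regular cardinal. In a forcing order, $q \leq p$ means that $q$ is stronger. Generic filters are denoted by $K$.

\begin{definition}
A \emph{guide} is a triple $\gamma = (c, f, \mathcal{Y})$, where $c: \omega \rightarrow \mathcal{F}$, $f: \omega \rightarrow \omega$, and $\mathcal{Y}$ is a family of nonempty finite subsets of $\omega$, called \emph{blocks}. An injection $e$ is \emph{tame on} a block $Y$ if at least one of the following holds:
\begin{enumerate}
\item $e(y) \leq f(y)$ for all $y \in Y$;
\item $e \res Y \subseteq c(e(y))$ for all $y \in Y$.
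\end{enumerate}
It is \emph{$m$-tame} if it is tame on every block $Y \not\subseteq m$. We put $U_m = \bigcup\{Y \in \mathcal{Y} : Y \not\subseteq m\}$.
\end{definition}

Condition (2) says that $c$ recovers all of $e \res Y$ from any one of its values. Tameness on $Y$ depends only on $e \res Y$. Considering separately the blocks which are and are not contained in $j$, we obtain:
\begin{enumerate}
\item[$(*)_1$] if $e$ is $m$-tame, $e'$ is $j$-tame and $e' \res j = e \res j$, then $e'$ is $m$-tame.
\end{enumerate}

\begin{definition}
A \emph{test} is a sequence $\tau = \langle (\overline{e}_k, t_k, d_k) : k < \omega \rangle$ in which $\overline{e}_k$ is a finite list of injections, $t_k \in \omega$, and $d_k$ is a function from a finite subset of $\omega \setminus k$ to $\mathcal{F}$. Relative to a guide $\gamma$, the test \emph{passes at $k$} if
\begin{enumerate}[(a)]
\item every term of $\overline{e}_k$ is $k$-tame;
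\item $U_k \cap t_k = \emptyset$; and
\item $d_k \subseteq c$.
\end{enumerate}
We say $\gamma$ \emph{covers} $N$ if every test in $N$ passes at some $k$, and $U_0 \subseteq^* B$ for every $B \in u \cap N$.
\end{definition}

The guide is not assumed to belong to $N$. Our aim is to show that covering can be preserved along an iteration of Miller forcing.

\begin{lemma}\label{often} Suppose that $\gamma$ covers $N$, that $\tau \in N$ is a test, and that $\langle \chi_k : k < \omega \rangle \in N$ is a sequence of functions on $\omega$, each with finite range. Then there are infinitely many $k$ such that $\tau$ passes at $k$ and $\chi_k$ is constant on $U_k$.
\end{lemma}

\begin{proof}
Since $u$ is a base for a P-point, elementarity gives $B \in u \cap N$ and $\langle t_k' : k < \omega\rangle \in N$ such that each $\chi_k$ is constant on $B \setminus t_k'$. Let $\ell$ be any number so large that $U_0 \setminus \ell \subseteq B$. Alter $\tau$ by replacing each $t_k$ with $\max\{t_k, t_k', \ell\}$ and, for $k < \ell$, replacing $d_k$ with a function on $\{k\}$ which disagrees with $c$. Only finitely much information about $c$ has been used, so the altered test is in $N$. It passes at some $k$, and necessarily $k \geq \ell$. Then $\tau$ passes at $k$ and $U_k \subseteq B \setminus t_k'$.
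\end{proof}

\begin{definition}
Fix $\gamma$, $N$ and a forcing order $R \in N$. A descending sequence $\langle p_j : j < \omega \rangle$ in $R$ \emph{interprets} a name $\dot{e}$ for an injection \emph{as} $e$ if $p_j \Vdash \dot{e} \res j = e \res j$ for all $j$. A \emph{promise} is a finite set $\Pi$ of pairs $(\dot{e}, m)$, where $\dot{e} \in N$ is an $R$-name for an injection and $m \in \omega$. The promise is \emph{kept} in a generic extension if the value of $\dot{e}$ is $m$-tame for each $(\dot{e}, m) \in \Pi$. A condition $p \in R \cap N$ \emph{can keep} $\Pi$ if some descending sequence below $p$, belonging to $N$, interprets $\dot{e}$ as an $m$-tame injection for every $(\dot{e}, m) \in \Pi$.
\end{definition}

Every term of such a sequence can also keep $\Pi$, as a tail of the sequence shows. We also note:
\begin{enumerate}
\item[$(*)_2$] if $p$ can keep $\Pi$, $(\dot{e}, m) \in \Pi$, and $p$ decides $\dot{e} \res Y$ for a block $Y \not\subseteq m$, then $p$ forces that $\dot{e}$ is tame on $Y$.
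\end{enumerate}

\begin{lemma}\label{extend} Suppose that $\gamma$ covers $N$ and $p \in R \cap N$ can keep $\Pi$. Let $O \in N$ be open and dense in $R$, and let $\dot{\tau} \in N$ be an $R$-name for a test. Then there are $p' \leq p$ in $O \cap N$ and a promise $\Pi' \supseteq \Pi$ such that $p'$ can keep $\Pi'$, and $p'$ forces that if $\Pi'$ is kept then $\dot{\tau}$ passes at some $k$.
\end{lemma}

\begin{proof}
Write $\Pi = \{(\dot{e}_i, m_i) : i < r\}$. Let $\langle p_j : j < \omega\rangle \in N$ witness that $p$ can keep $\Pi$, interpreting $\dot{e}_i$ as $e_i^*$. Working in $N$, choose for each $j$ a descending sequence $\langle p_{j, n} : n < \omega \rangle$ in $O$ below $p_j$ such that $p_{j, n}$ decides
\begin{itemize}
\item $\dot{e}_i \res n$ for each $i < r$; and
\item for each $k < n$, the entries $t_k$ and $d_k$ of $\dot{\tau}$, the length of its list $\overline{e}_k$, and the restriction to $n$ of each term of that list.
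\end{itemize}
The decisions along the $j$th sequence define injections $e_i^j$ and a test $\tau^j$, with $e_i^j \res j = e_i^* \res j$.

The test whose $j$th entry is $((e_i^j)_{i < r}, 0, \emptyset)$ is in $N$, so we may fix $j$ at which it passes. By $(*)_1$ each $e_i^j$ is $m_i$-tame. The test $\tau^j$ is also in $N$, so it passes at some $k$. Put $p' = p_{j, k + 1}$. Choose in $N$ names for injections which $p'$ forces to be the terms of the $k$th list of $\dot{\tau}$, and obtain $\Pi'$ by adding to $\Pi$ the pair $(\dot{e}, k)$ for each of these names $\dot{e}$. The sequence $\langle p_{j, k + 1 + n} : n < \omega \rangle$ shows that $p'$ can keep $\Pi'$. Moreover $p'$ forces (b) and (c) for $\dot{\tau}$ at $k$, and (a) holds if $\Pi'$ is kept.
\end{proof}

We take Miller forcing to consist of the nonempty trees $T \subseteq \omega^{<\omega}$ in which every node has either one or infinitely many immediate successors, and every node extends to a node of the second kind. The order is inclusion. The shortest node with infinitely many immediate successors is $\stem(T)$, and for $s \in T$ we write $T[s]$ for the tree of nodes of $T$ comparable with $s$.

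The next lemma is the heart of the argument. As in \cite{Miller}, we pass to a convergent sequence of successors of a node. Values which stabilize along this sequence are governed by an injection in $N$. Values which tend to infinity are fresh, and so we may prescribe what $c$ does to them.

\begin{lemma}\label{split} Suppose that $\gamma$ covers $N$ and that the Miller tree $T \in N$ can keep $\Pi$. Then there is a node $s \in T$ extending $\stem(T)$ such that, for infinitely many $a \in \omega$, some Miller tree in $N$ which is contained in $T$, and whose stem extends $s^\frown a$, can keep $\Pi$.
\end{lemma}

\begin{proof}
Write $\Pi = \{(\dot{e}_i, m_i) : i < r\}$. Let $\langle T_j : j < \omega\rangle \in N$ witness that $T$ can keep $\Pi$, interpreting $\dot{e}_i$ as $e_i^*$, and let $s_j = \stem(T_j)$.

Say that a function $\chi$ on $\omega$ \emph{separates} injections $e_0, \ldots, e_{r - 1}$ if for every fiber $C$ of $\chi$ and all $i, i' < r$, either $e_i \res C = e_{i'} \res C$ or $e_i[C] \cap e_{i'}[C] = \emptyset$. There is always such a $\chi$ with values in $L = (r^2 + 1)2^{r^2}$. Indeed, join distinct points $y, y'$ when $e_i(y) = e_{i'}(y')$ for some $i, i'$. This graph has degree at most $r^2$, so it has a proper coloring with $r^2 + 1$ colors. Let $\chi(y)$ record the color of $y$ and the set $\{(i, i') : e_i(y) = e_{i'}(y)\}$.

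We carry out the following in $N$, for all $j$ at once. For each immediate successor $s_j{}^\frown a \in T_j$ choose a descending sequence below $T_j[s_j{}^\frown a]$ which interprets all the $\dot{e}_i$, and a function from $\omega$ to $L$ which separates the interpretations. The space $L^{\omega} \times ((\omega + 1)^{\omega})^r$ is compact and metrizable. So we can select distinct successors $s_j{}^\frown a_{j, k}$, for $k < \omega$, whose separating functions $\chi^{j, k}$ and interpretations $e_i^{j, k}$ converge as $k \rightarrow \infty$ to some $\chi^j: \omega \rightarrow L$ and $e_i^j: \omega \rightarrow \omega + 1$. After passing to a subsequence we have, whenever $y < k$ and $i < r$,
\begin{enumerate}[(i)]
\item $\chi^{j, k}(y) = \chi^j(y)$;
\item $e_i^{j, k}(y) = e_i^j(y)$ if $e_i^j(y) < \omega$; and
\item $e_i^{j, k}(y) \geq k$ if $e_i^j(y) = \omega$.
\end{enumerate}
Note that $e_i^{j, k} \res j = e_i^* \res j$ for every $k$.

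By (ii), $e_i^j$ is injective on the set where it is finite. Its restriction to the set where it is finite and even has coinfinite range, and so extends to an injection. The same holds with odd in place of even. Let $\overline{e}_j$ list $2r$ injections obtained in this way, two for each $i$. Let $\widehat{\chi}^j(y)$ record $\chi^j(y)$ and, for each $i$, whether $e_i^j(y)$ is an even number, an odd number, or $\omega$.

By Lemma \ref{often} we can now fix $j$ such that all terms of $\overline{e}_j$ are $j$-tame and $U_j$ is contained in a fiber $C$ of $\widehat{\chi}^j$. Let $I$ be the set of $i < r$ such that $e_i^j$ has value $\omega$ on $C$. Both $C$ and $I$ belong to $N$. For each $k$ define $d_k$ by
$$d_k(e_i^{j, k}(y)) = e_i^{j, k} \res (C \cap k) \qquad (i \in I,\ y \in C \cap k).$$
This is well defined because, by (i), the set $C \cap k$ is contained in one fiber of the separating function $\chi^{j, k}$. By (iii) we have $\dom(d_k) \subseteq \omega \setminus k$. Thus $\langle ((e_i^{j, k})_{i < r}, 0, d_k) : k < \omega \rangle$ is a test in $N$, and by Lemma \ref{often} it passes at infinitely many $k$.

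Take such a $k$, let $i < r$, and put $e = e_i^{j, k}$. We check that $e$ is tame on each block $Y \not\subseteq m_i$. If $Y \subseteq j$ then $e$ agrees with $e_i^*$ on $Y$. If $Y \not\subseteq k$ then we use that $e$ is $k$-tame. In the remaining case $Y \not\subseteq j$ and $Y \subseteq U_j \cap k \subseteq C \cap k$. If $i \notin I$ then by (ii) $e$ agrees on $Y$ with a term of $\overline{e}_j$, and that term is $j$-tame. If $i \in I$ then for every $y \in Y$ we have
$$c(e(y)) = d_k(e(y)) = e \res (C \cap k) \supseteq e \res Y.$$
So $e$ is $m_i$-tame. Hence $T_j[s_j{}^\frown a_{j, k}]$ can keep $\Pi$ for infinitely many $k$, and $s = s_j$ is as required.
\end{proof}

Recall that a condition is \emph{$N$-generic} if it forces that $K$ meets $O \cap N$ for every open dense $O \in N$. It then forces that $N[K]$ and $N$ have the same ground model elements. Also, $N[K]$ is always an elementary submodel of the $H(\theta)$ of the extension.

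\begin{lemma}\label{onestep} Suppose that $\gamma$ covers $N$ and that the Miller tree $T \in N$ can keep $\Pi$. Then some $N$-generic Miller tree $T' \subseteq T$ forces that $\Pi$ is kept and that $\gamma$ covers $N[K]$.
\end{lemma}

\begin{proof}
Enumerate the open dense sets in $N$ as $\{O_n\}_{n < \omega}$ and the names for tests in $N$ as $\{\dot{\tau}_n\}_{n < \omega}$. For $\rho \in \omega^{<\omega}$ we define a tree $T_{\rho} \in N$, a promise $\Pi_{\rho}$ which it can keep, and a node $s_{\rho}$. Begin with $T_{\emptyset} = T$ and $\Pi_{\emptyset} = \Pi$. Given $T_{\rho}$ and $\Pi_{\rho}$, where $\rho$ has length $n$, Lemma \ref{split} yields a node $s_{\rho}$ and infinitely many subtrees whose stems extend distinct immediate successors of $s_{\rho}$. Apply Lemma \ref{extend} to each of these, with $O_n$ and $\dot{\tau}_n$, and enumerate the results as $(T_{\rho^\frown \ell}, \Pi_{\rho^\frown \ell})$, for $\ell < \omega$.

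Let $T'$ be the set of initial segments of the nodes $s_{\rho}$. This is a Miller tree with $T'[s_{\rho}] \subseteq T_{\rho}$ for all $\rho$. For each $n$, the trees $T'[s_{\rho}]$ with $\rho$ of length $n$ form a maximal antichain below $T'$. So if $K$ is generic and $T' \in K$, there is $b \in \omega^{\omega}$ with $T_{b \res n} \in K$ for all $n$. In particular $K$ meets each $O_n \cap N$.

Let $(\dot{e}, m) \in \Pi_{b \res n}$ and let $Y \not\subseteq m$ be a block. The conditions deciding $\dot{e} \res Y$ form an open dense set in $N$. Hence for large $n'$ the tree $T_{b \res n'}$ decides $\dot{e} \res Y$, and it can keep $\Pi_{b \res n'} \supseteq \Pi_{b \res n}$. By $(*)_2$ the value of $\dot{e}$ is tame on $Y$. Thus every $\Pi_{b \res n}$ is kept, and so the value of every $\dot{\tau}_n$ passes at some $k$. These values are all the tests in $N[K]$. Finally $u \cap N[K] = u \cap N$, so $\gamma$ covers $N[K]$.
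\end{proof}

Let $\langle P_{\alpha} : \alpha \leq \omega_2 \rangle$ be the countable support iteration of Miller forcing. Each $P_{\alpha}$ is proper and forces that $u$ is still a base for a P-point \cite{Miller, BS}. The next proof follows the pattern of Shelah's preservation theorems, as presented by Goldstern \cite{Goldstern}. We give it in full because our notion of covering also involves $u$.

\begin{lemma}\label{iteration} Suppose that $N$ contains the iteration, $\gamma$ covers $N$, and $p \in P_{\omega_2} \cap N$. Then some $q \leq p$ forces that $\gamma$ covers $N[K]$.
\end{lemma}

\begin{proof}
Write $K_{\alpha}$ for the generic filter on $P_{\alpha}$, and for $\alpha < \delta$ let $P_{\delta}/K_{\alpha} = \{p' \in P_{\delta} : p' \res \alpha \in K_{\alpha}\}$. We make the usual identifications between $P_{\delta}$-names and names for these quotients. For $\alpha < \delta \leq \omega_2$ in $N$, call $(q, \dot{p}, \dot{\Pi})$ an \emph{$(\alpha, \delta)$-triple} if $q \in P_{\alpha}$ is $N$-generic, $\dot{p}$ and $\dot{\Pi}$ are $P_{\alpha}$-names, and $q$ forces that
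\begin{itemize}
\item $\gamma$ covers $N[K_{\alpha}]$;
\item $\dot{p} \in (P_{\delta}/K_{\alpha}) \cap N$; and
\item relative to $N[K_{\alpha}]$ and $P_{\delta}/K_{\alpha}$, the set $\dot{\Pi}$ is a promise which $\dot{p}$ can keep.
\end{itemize}
We prove the following by induction on $\delta \in N$.
\begin{enumerate}
\item[$(\ddagger)_{\delta}$] For every $\alpha \in N \cap \delta$ and every $(\alpha, \delta)$-triple $(q, \dot{p}, \dot{\Pi})$ there is an $N$-generic $q' \in P_{\delta}$, with $q' \res \alpha = q$, which forces that $\dot{p} \in K_{\delta}$, that $\dot{\Pi}$ is kept, and that $\gamma$ covers $N[K_{\delta}]$.
\end{enumerate}
The lemma follows from the case $\alpha = 0$, $\delta = \omega_2$ with the empty promise.

We first claim that if $\alpha < \eta < \delta$ are in $N$ and $(q, \dot{p}, \dot{\Pi})$ is an $(\alpha, \delta)$-triple, then there is $q' \in P_{\eta}$ with $q' \res \alpha = q$ such that $(q', \dot{p}, \dot{\Pi})$ is an $(\eta, \delta)$-triple. Work in an extension by $K_{\alpha} \ni q$. Let $\{(\dot{e}_i, m_i) : i < r\}$ be the promise, and let $\langle p_j : j < \omega \rangle \in N[K_{\alpha}]$ be a witnessing sequence, interpreting $\dot{e}_i$ as $e_i^*$. Choose in $N[K_{\alpha}]$ a $P_{\eta}/K_{\alpha}$-name for a descending sequence in $P_{\delta}/K_{\eta}$ which interprets all the $\dot{e}_i$, subject to two rules:
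\begin{itemize}
\item if $p_j \res \eta \in K_{\eta}$ for all $j$, the sequence is $\langle p_j : j < \omega \rangle$;
\item if there is a largest $j$ with $p_j \res \eta \in K_{\eta}$, the sequence lies below that $p_j$.
\end{itemize}
Let $\dot{e}_i' \in N[K_{\alpha}]$ name the resulting interpretation of $\dot{e}_i$. Then $p_j \res \eta$ forces $\dot{e}_i' \res j = e_i^* \res j$, so $p_0 \res \eta$ can keep the promise $\{(\dot{e}_i', m_i) : i < r\}$. Apply $(\ddagger)_{\eta}$ to $q$ and to $P_{\alpha}$-names for this condition and this promise. The resulting $q'$ forces that the chosen sequence, which belongs to $N[K_{\eta}]$, lies below $\dot{p}$ and interprets each $\dot{e}_i$ as an $m_i$-tame injection. This proves the claim.

Suppose $\delta = \eta + 1$. By the claim we may assume $\alpha = \eta$. In an extension by $K_{\eta} \ni q$ the quotient $P_{\delta}/K_{\eta}$ is equivalent to Miller forcing, and $u$ is a base for a P-point. Apply Lemma \ref{onestep} there to $N[K_{\eta}]$ and the last coordinate of $\dot{p}$, and let $q'$ be $q$ followed by a name for the resulting tree.

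Suppose $\delta$ is a limit. Choose $\alpha = \alpha_0 < \alpha_1 < \cdots$ in $N$, cofinal in $N \cap \delta$. Enumerate the open dense subsets of $P_{\delta}$ in $N$ as $\{O_n\}_{n < \omega}$ and the $P_{\delta}$-names for tests in $N$ as $\{\dot{\tau}_n\}_{n < \omega}$. Beginning with the given triple, we define $(\alpha_n, \delta)$-triples $(q_n, \dot{p}_n, \dot{\Pi}_n)$. The claim gives $q_{n + 1}$ with $q_{n + 1} \res \alpha_n = q_n$ such that $(q_{n + 1}, \dot{p}_n, \dot{\Pi}_n)$ is an $(\alpha_{n + 1}, \delta)$-triple. In an extension by $K_{\alpha_{n + 1}} \ni q_{n + 1}$, the trace of $O_n$ on $P_{\delta}/K_{\alpha_{n + 1}}$ is open and dense. Apply Lemma \ref{extend} there to this set and $\dot{\tau}_n$, and let $\dot{p}_{n + 1} \leq \dot{p}_n$ and $\dot{\Pi}_{n + 1} \supseteq \dot{\Pi}_n$ name the results. Since $q_{n + 1}$ is $N$-generic, it forces $\dot{p}_{n + 1} \in O_n \cap N$.

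Let $q' = \bigcup_n q_n$, extended trivially to a condition in $P_{\delta}$. It forces that $\dot{p}_n \res \alpha_{\ell} \in K_{\alpha_{\ell}}$ for all $n$ and $\ell$, and that the support of $\dot{p}_n$ is contained in $N \cap \delta$. As in the proof that properness is preserved, it follows that $q'$ forces $\dot{p}_n \in K_{\delta}$ for all $n$. So $q'$ is $N$-generic. The last paragraph of the proof of Lemma \ref{onestep}, with $\dot{p}_n$ and $\dot{\Pi}_n$ in place of $T_{b \res n}$ and $\Pi_{b \res n}$, shows that $q'$ forces that each $\dot{\Pi}_n$ is kept and that $\gamma$ covers $N[K_{\delta}]$.
\end{proof}

\end{section}

\begin{section}{Proof of Theorem \ref{main} and applications}\label{proofsection}

Let $V$ satisfy ZFC and the continuum hypothesis, let $K$ be $P_{\omega_2}$-generic over $V$, and write $V_{\beta} = V[K_{\beta}]$. Unless we say otherwise we work in the Miller model $V_{\omega_2}$. Fix $u \in V$ which is a P-point ultrafilter in $V$. Thus every member of $u$ lies in $V$, and $u$ is a base for a P-point in each $V_{\beta}$. We use the following known facts; see \cite[\S 11.9]{BlassHandbook} for a survey of this model.

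\begin{enumerate}[(M1)]
\item Cardinals are preserved, $2^{\aleph_0} = \aleph_2$, and each real lies in $V_{\beta}$ for some $\beta < \omega_2$. For every $\beta < \omega_2$, the model $V_{\omega_2}$ is a generic extension of $V_{\beta}$ by the iteration $P_{\omega_2}$ as defined in $V_{\beta}$, and it contains a function in $\omega^{\omega}$ which no function in $V_{\beta}$ dominates \cite{Miller, BS}.

\item The set $V \cap \omega^{\omega}$ is nonmeager in each $V_{\beta}$ \cite[\S\S 6.3, 7.3]{BJ}.

\item For any nonprincipal ultrafilters $v, v'$ on $\omega$ there is a finite-to-one $\varphi: \omega \rightarrow \omega$ such that, for all $D \subseteq \omega$, we have $\varphi^{-1}[D] \in v$ if and only if $\varphi^{-1}[D] \in v'$ \cite{BS}.

\item The group $\Sym(\Omega)$ is not the union of a chain of at most $\aleph_1$ proper subgroups. Indeed the groupwise density number $\mathfrak{g}$ is $\aleph_2$ \cite{Blass}, and a chain of proper subgroups with union $\Sym(\Omega)$ has at least $\mathfrak{g}$ members \cite{BL}.
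\end{enumerate}

Let $G_0 = \Sym(\Omega) \cap V$, a subgroup of cardinality $\aleph_1$, and let $E$ be the set of even numbers. A sequence $\langle J_n : n < \omega \rangle$ of nonempty finite subsets of $E$ is \emph{escaping} if each point belongs to only finitely many $J_n$. We begin by reducing the problem to one of approximation.

\begin{lemma}\label{reduction} Let $G_0 \leq H \leq \Sym(\Omega)$. Suppose that for every injection $z: E \rightarrow E$ and every escaping sequence $\langle J_n : n < \omega \rangle$ there are $h \in H$ and $X \in u$ such that $h$ agrees with $z$ on $\bigcup_{n \in X} J_n$. Then $H = \Sym(\Omega)$.
\end{lemma}

\begin{proof}
For an injection $w: \omega \times 3 \rightarrow E$ and $D \subseteq \omega$, let $w^D$ be the product of the disjoint $3$-cycles $(w(j, 0)\ w(j, 1)\ w(j, 2))$ over $j \in D$.

We first show that $w^D \in H$ when $w \in V$ and $D$ is arbitrary. Any two such $w$ differ by composition with an element of $G_0$, so it suffices to find one suitable $w \in V$ for each $D$. In $V$, label the points of $E$ bijectively as $[n, j, a]$, where $j \leq n < \omega$ and $a < 3$. Let $J_n$ be the set of points with first coordinate $n$. Let $z$ interchange $[n, j, 0]$ and $[n, j, 1]$ whenever $j \in D$, and fix the other points. Take $h$ and $X = \{x_0 < x_1 < \cdots\}$ as in the hypothesis, and put $w(j, a) = [x_j, j, a]$. Since $X \in V$ we have $w \in V$ and $w^{\omega} \in G_0$. Conjugation by $h$ inverts the $j$th cycle of $w^{\omega}$ if $j \in D$ and leaves it unchanged otherwise. Therefore
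$$w^D = (w^D)^{-2} = h w^{\omega} h^{-1} (w^{\omega})^{-1} \in H.$$

Now let $w: \omega \times 3 \rightarrow E$ be any injection, and put
$$\mathcal{I} = \{D \subseteq \omega : w^{D'} \in H \text{ for all } D' \subseteq D\}.$$
This is an ideal, and it contains the finite sets since permutations of finite support lie in $G_0$. Suppose that $\omega \notin \mathcal{I}$. Then some nonprincipal ultrafilter $v$ is disjoint from $\mathcal{I}$. Take $\varphi$ as in (M3) for $v$ and the ultrafilter generated by $u$. Fix a bijection $w_0: \omega \times 3 \rightarrow E$ in $V$, and apply the hypothesis to
$$z = w \circ w_0^{-1}, \qquad J_n = w_0[\varphi^{-1}[\{\varphi(n)\}] \times 3].$$
We obtain $h \in H$ and $X \in u$ such that $h \circ w_0$ agrees with $w$ on $D \times 3$, where $D = \varphi^{-1}[\varphi[X]]$. As $D \supseteq X$, the choice of $\varphi$ gives $D \in v$. But for $D' \subseteq D$ we have $w^{D'} = h w_0^{D'} h^{-1} \in H$, so $D \in \mathcal{I}$, a contradiction.

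Thus $w^{\omega} \in H$ for every $w$. These permutations have infinite support and generate a normal subgroup of $\Sym(E)$. By the theorem of Schreier and Ulam \cite{SU}, a proper normal subgroup of $\Sym(E)$ consists of permutations of finite support. Hence $\Sym(E) \leq H$. Conjugating by $G_0$ we get $\Sym(E') \leq H$, where $E'$ consists of the odd numbers and the multiples of $4$. Now $(\dagger)$ gives $H = \Sym(\Omega)$.
\end{proof}

The results of Section \ref{tamesection} enter through the next lemma. It is important that $\iota$ and $c$ lie in $V$, although the blocks need not form a family in $V$.

\begin{lemma}\label{guides} Let $\beta < \omega_2$, let $\langle Z_n : n < \omega \rangle \in V_{\beta}$ be escaping, let $B_0 \in u$, and let $e \in V_{\omega_2}$ be an injection. Then there are $\iota \in G_0$ with $\iota[E] \subseteq B_0$, a set $X \in u$, and functions $c \in V$ and $f \in V_{\beta}$, such that $e$ is tame on every block of the guide $(c, f, \{\iota[Z_n] : n \in X\})$.
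\end{lemma}

\begin{proof}
By (M1) we may work in $V_{\beta}$ and argue by density. Let $\dot{e}$ be a $P_{\omega_2}$-name for an injection and let $p$ be a condition. Take $N$ containing $u$, the iteration, $p$ and $\dot{e}$. We construct a guide of the stated form which covers $N$.

Choose a moiety $B \in u$ such that $B \subseteq B_0$ and $B \subseteq^* B'$ for all $B' \in u \cap N$. Choose $\iota \in G_0$ with $\iota[E] = B$, and put $Y_n = \iota[Z_n]$. Let $f$ eventually dominate each function in $N \cap \omega^{\omega}$, with $f(k) \geq k$ for all $k$. Each set
$$I_k = \{n < \omega : Y_n \not\subseteq k \text{ and } Y_n \cap f(k) \neq \emptyset\}$$
is finite, and each $n$ belongs to only finitely many of them. So there is an infinite set of indices $k$ for which the $I_k$ are pairwise disjoint. Split this set into two infinite parts. As $u$ generates an ultrafilter, for one of the parts, say $L$, there is $X \in u$ disjoint from $\bigcup_{k \in L} I_k$. With the blocks $\{Y_n : n \in X\}$ we have $U_0 \subseteq B$, and $U_k \cap f(k) = \emptyset$ for all $k \in L$.

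Let $\langle (\overline{e}_k, t_k, d_k) : k < \omega \rangle$ be a test in $N$. The function $f$ eventually dominates both $k \mapsto t_k$ and
$$y \mapsto \sup\{e'(y) : e' \text{ is a term of } \overline{e}_k \text{ for some } k \leq y\}.$$
So for all sufficiently large $k \in L$ we have $U_k \cap t_k = \emptyset$, and $e'(y) \leq f(y)$ for all $y \in U_k$ and all terms $e'$ of $\overline{e}_k$. That is, (a) and (b) hold at these $k$, whatever $c$ may be. Since $\dom(d_k) \subseteq \omega \setminus k$, the set of $c \in \mathcal{F}^{\omega}$ which extend $d_k$ for infinitely many $k \in L$ is a dense $G_{\delta}$. There are countably many tests in $N$, so by (M2) some $c \in V$ belongs to all of these sets. The resulting guide covers $N$.

By Lemma \ref{iteration} some $q \leq p$ forces that the guide covers $N[K]$. Considering the constant test with entry $((\dot{e}), 0, \emptyset)$, we see that $q$ forces $\dot{e}$ to be $m$-tame for some $m$. By density, the given injection $e$ is $m$-tame for some $m$ and some guide of the stated form. It remains only to remove from $X$ the finitely many $n$ with $Y_n \subseteq m$.
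\end{proof}

\begin{lemma}\label{approximation} Let $G$ be sweeping and $H = \langle G \cup G_0 \rangle$. For every injection $z: E \rightarrow E$ and every escaping sequence $\langle J_n : n < \omega \rangle$ there are $h \in H$ and $X \in u$ such that $h$ agrees with $z$ on $\bigcup_{n \in X} J_n$.
\end{lemma}

\begin{proof}
The sets $Z_n = J_n \cup z[J_n]$ form an escaping sequence. Choose $\beta < \omega_2$ such that $V_{\beta}$ contains this sequence and $z$. Let $\mu \in \omega^{\omega}$ be strictly increasing and dominated by no function in $V_{\beta}$. Fix in $V$ a bijection $a \mapsto \sigma_a$ from $E$ onto $\mathcal{F}$, and put
$$A = \{a \in E : \sigma_a = z \res (E \cap 2\mu(i)) \text{ for some } i < \omega\}.$$
This set is infinite, and it is sparse in the following sense.
\begin{enumerate}
\item[$(*)_3$] There is no $b \in V_{\beta} \cap \omega^{\omega}$ such that $|A \cap b(i)| > i$ for all $i$.
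\end{enumerate}
Indeed, among any $i + 1$ elements of $A$ there is an $a$ with $|\sigma_a| \geq \mu(i)$. So for such a $b$ the function $i \mapsto \max\{|\sigma_a| : a \in E \cap b(i)\}$ would lie in $V_{\beta}$ and dominate $\mu$.

Since $G$ is sweeping, some translate of $A$ by an element of $G$ belongs to the ultrafilter generated by $u$. Thus there are $e \in G$ and $B_0 \in u$ with $e[B_0] \subseteq A$. Take $\iota$, $X$, $c$, $f$ from Lemma \ref{guides} and put $g = e \circ \iota$. Then $g \in H$ and $g[E] \subseteq A$.

Call $n$ \emph{low} if there is $x \in Z_n$ such that $g(x) \leq f(\iota(x))$ or $Z_n \not\subseteq \dom(\sigma_{g(x)})$. In the second case $\sigma_{g(x)} = z \res (E \cap \ell)$ for some $\ell \leq \max Z_n$. As $f$ and $z$ lie in $V_{\beta}$, there is therefore a function $b' \in V_{\beta}$ such that $\min g[Z_n] < b'(n)$ for every low $n$. Suppose some member of $u$ consisted of low numbers. In $V_{\beta}$ we could choose $n_0 < n_1 < \cdots$ in it with the sets $Z_{n_i}$ pairwise disjoint, and then $b(i) = \max_{\ell \leq i} b'(n_{\ell})$ would contradict $(*)_3$. So, after shrinking $X$ within $u$, we may assume that no element of $X$ is low. For $n \in X$ the injection $e$ must then satisfy clause (2) in the definition of tameness on $\iota[Z_n]$, and we have:
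\begin{enumerate}
\item[$(*)_4$] if $n \in X$ and $x \in Z_n$, then $e \res \iota[Z_n] \subseteq c(g(x))$ and $z \res Z_n \subseteq \sigma_{g(x)}$.
\end{enumerate}

Define partial functions $\psi_{+}$ and $\psi_{-}$ from $E$ to $E$ by
$$\psi_{\pm}(a) = \big(c(a) \circ \iota \circ \sigma_a^{\pm 1} \circ \iota^{-1} \circ c(a)^{-1}\big)(a)$$
whenever the right side is defined and belongs to $E$. Both functions lie in $V$. Let $n \in X$, $x \in J_n$ and $a = g(x)$. By $(*)_4$, the five maps in the definition of $\psi_+(a)$ take $a$ successively to
$$\iota(x), \quad x, \quad z(x), \quad \iota(z(x)), \quad g(z(x)).$$
Applying $(*)_4$ to $z(x) \in Z_n$, we see that the five maps in the definition of $\psi_-(g(z(x)))$ retrace this itinerary. So $\psi_+(g(x)) = g(z(x))$ and $\psi_-(g(z(x))) = g(x)$.

The restriction of $\psi_+$ to $\{a : \psi_-(\psi_+(a)) = a\}$ is injective and lies in $V$. Its domain and range are contained in $E$, so it extends to a permutation $\psi \in G_0$. Then $h = g^{-1} \psi g$ belongs to $H$, and $h(x) = z(x)$ whenever $n \in X$ and $x \in J_n$.
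\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be sweeping. Lemmas \ref{reduction} and \ref{approximation} give $\langle G \cup G_0 \rangle = \Sym(\Omega)$. Let $\{g_{\xi}\}_{\xi < \kappa}$ be a set of least cardinality $\kappa$ which generates $\Sym(\Omega)$ together with $G$, so that $\kappa \leq \aleph_1$. If $\kappa$ were infinite, the groups $\langle G \cup \{g_{\xi}\}_{\xi < \zeta} \rangle$, for $\zeta < \kappa$, would form a chain of proper subgroups with union $\Sym(\Omega)$, contrary to (M4). So $\kappa$ is finite.

Now let $G$ be any proper subgroup. If it is sweeping, then by what we have just shown it lies in a maximal subgroup. If not, there is an infinite set $A$ whose translates under $G$, together with the finite sets, generate a proper ideal. This ideal is preserved by $G$, and $A$ is a moiety, so the argument in the introduction applies.
\end{proof}

We turn to the consequences. Under the continuum hypothesis there is a proper subgroup of $\Sym(\Omega)$ which lies in no maximal subgroup \cite{BST}, so we obtain the following.

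\begin{corollary}\label{independent} If ZFC is consistent, then it neither proves nor refutes that every proper subgroup of $\Sym(\Omega)$ is contained in a maximal subgroup.
\end{corollary}

The theorem also applies to groups with the transitivity properties studied in \cite{CS}.

\begin{corollary}\label{transitive} (In the Miller model) Suppose that $G \leq \Sym(\Omega)$ acts transitively on the moieties of $\Omega$, or on the orderings of $\Omega$ of type $\mathbb{Q}$, or on the partitions of $\Omega$ into infinitely many infinite sets. Then $\langle G \cup G_0 \rangle = \Sym(\Omega)$, and $\Sym(\Omega)$ is finitely generated over $G$.
\end{corollary}

\begin{proof}
We show that $G$ is sweeping. It is enough to find, for each moiety $A$ with complement $C$, some $g \in G$ such that $g[C] \cap C$ is finite, for then $g[A] \cup A$ is cofinite. In the first case take $g$ with $g[C] = A$. In the second, take $g$ carrying an ordering in which $C$ has type $\omega$ to one in which $C$ has the reverse type. In the third, take $g$ carrying a partition which has $C$ as a part to one in which every part meets $C$ in exactly one point.
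\end{proof}

Under Martin's Axiom for $\sigma$-centered orders, the recursion of Corson and Shelah \cite{CS} enlarges any set of fewer than $2^{\aleph_0}$ permutations which is strongly independent, in their sense, to a proper subgroup with all three of these properties. In the Miller model $G_0$ has fewer than $2^{\aleph_0}$ elements, and Corollary \ref{transitive} shows that no proper subgroup containing it has any of them.

\end{section}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'{n}ski and H. Judah, Set Theory: On the Structure of the Real Line, A K Peters (1995).

\bibitem{BST} J. E. Baumgartner, S. Shelah and S. Thomas, \emph{Maximal subgroups of infinite symmetric groups}, Notre Dame J. Formal Logic 34 (1993), 1--11.

\bibitem{Blass} A. Blass, \emph{Applications of superperfect forcing and its relatives}, in Set Theory and its Applications, Lecture Notes in Math. 1401, Springer (1989), 18--40.

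\bibitem{BlassHandbook} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in Handbook of Set Theory, Springer (2010), 395--489.

\bibitem{BS} A. Blass and S. Shelah, \emph{Near coherence of filters III: a simplified consistency proof}, Notre Dame J. Formal Logic 30 (1989), 530--538.

\bibitem{BL} J. Brendle and M. Losada, \emph{The cofinality of the infinite symmetric group and groupwise density}, J. Symbolic Logic 68 (2003), 1354--1361.

\bibitem{CS} S. M. Corson and S. Shelah, \emph{A permutation group acting transitively on certain collections of models}, arXiv preprint (2025).

\bibitem{DNT} J. D. Dixon, P. M. Neumann and S. Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. 18 (1986), 580--586.

\bibitem{Goldstern} M. Goldstern, \emph{Tools for your forcing construction}, in Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 305--360.

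\bibitem{HS} H. Horowitz and S. Shelah, \emph{A Borel maximal cofinitary group}, arXiv:1610.01344.

\bibitem{MN} H. D. Macpherson and P. M. Neumann, \emph{Subgroups of infinite symmetric groups}, J. London Math. Soc. (2) 42 (1990), 64--84.

\bibitem{MP} H. D. Macpherson and C. E. Praeger, \emph{Maximal subgroups of infinite symmetric groups}, J. London Math. Soc. (2) 42 (1990), 85--92.

\bibitem{Miller} A. W. Miller, \emph{Rational perfect set forcing}, in Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc. (1984), 143--159.

\bibitem{SU} J. Schreier and S. Ulam, \emph{\"{U}ber die Permutationsgruppe der nat\"{u}rlichen Zahlenfolge}, Studia Math. 4 (1933), 134--141.

\end{thebibliography}
\end{document}
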